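# The matrix-resolvent method and the Toda–NLS correspondence for an arbitrary simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Carlet, Dubrovin and Zhang, proved in detail by Fu and Yang, identifies the tau-functions of the Toda lattice hierarchy with those of the nonlinear Schrödinger (NLS) hierarchy. We extend it from $sl_2$ to the NLS hierarchy attached to any semisimple element of any simple Lie algebra. The partner is a Hamiltonian lattice hierarchy whose Lax matrices run through a space of based rational maps. We construct its matrix resolvents, and prove that the two hierarchies are birationally isomorphic and have the same tau-functions. We also determine when an NLS solution extends to every site of the lattice. For the scalar NLS, vector NLS and $N$-wave hierarchies this happens exactly when the Lax operator is irreducible.

**Contents.** 1. Introduction and statements of the results. 2. Proofs of Lemmas 1.1–1.4. 3. Proofs of Theorems 1.1–1.3. 4. Hamiltonian structure and examples. A. Review of the results used.

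## 1. Introduction and statements of the results

Let $G\subset SL_d(\mathbb C)$ be a simply connected simple group with Lie algebra $\mathfrak g$, diagonal Cartan subalgebra $\mathfrak h$ and coroot lattice $Q^\vee\subset\mathfrak h$. Fix $0\ne a\in\mathfrak h$. Denote by $\mathfrak l$ the centralizer of $a$ and by $\mathfrak c$ the centre of $\mathfrak l$, and put
$$\mathfrak m=[a,\mathfrak g],\qquad \Gamma=Q^\vee\cap\mathfrak c .$$
For a commutative $\mathbb C$-algebra $F$ and $k\ge1$, let $G_k(F)=\exp\big(z^{-k}\mathfrak g\otimes F[[z^{-1}]]\big)$. Define $L_k(F)$ in the same way from $\mathfrak l$. For series in $z^{-1}$, we write $X_+$ for the polynomial part, $X_-=X-X_+$, and $\langle X,X'\rangle$ for the coefficient of $z^{-1}$ in $\operatorname{tr}XX'$.

Let $\mathcal A$ be the ring of differential polynomials in the coordinates of $u\in\mathfrak m$, with derivation $\partial$. Consider the Lax operator (cf. [FK])
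$$\mathcal L=\partial-za-u .$$

**Lemma 1.1** (cf. [DS]). *There is a unique $Y\in z^{-1}\mathfrak m\otimes\mathcal A[[z^{-1}]]$ such that*
$$e^{-Y}\mathcal Le^{Y}-\partial+za\in z^{-1}\mathfrak l\otimes\mathcal A[[z^{-1}]].$$
*Evaluation of $e^Y$ gives a bijection $\operatorname{Hom}(\mathcal A,F)\to G_1(F)/L_1(F)$.*

For $p\in\mathfrak c[z]$ put $R_p=e^Ype^{-Y}$ and $V_p=(R_p)_+$. The series $R_h$, $h\in\mathfrak c$, are the *basic matrix resolvents*. The *NLS hierarchy of type $(\mathfrak g,a)$* consists of the derivations $D_p$, $p\in z\mathfrak c[z]$, that commute with $\partial$ and satisfy
$$D_pu=\partial V_p+[V_p,za+u].\tag{1.1}$$
Special cases are the scalar, vector and matrix NLS hierarchies, those of all Hermitian symmetric spaces, and the $N$-wave hierarchy. The *tau-structure* is defined by
$$\sum_{i,j\ge1}\frac{\Omega_{hz^i,h'z^j}}{z_1^{i+1}z_2^{j+1}}=\frac{\operatorname{tr}R_h(z_1)R_{h'}(z_2)-\operatorname{tr}hh'}{(z_1-z_2)^2}.\tag{1.2}$$

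**Lemma 1.2** (cf. [BDY, D]). *The $D_p$ and $\Omega_{p,p'}$ are well defined, the $D_p$ commute, and $D_{az}=\partial$. For $k\ge3$, $h_i\in\mathfrak c$ and $p_i=h_iz^{j_i}$,*
$$\sum_{j_1,\dots,j_k\ge1}\frac{D_{p_k}\cdots D_{p_3}\Omega_{p_1,p_2}}{z_1^{j_1+1}\cdots z_k^{j_k+1}}=-\sum_{\sigma\in S_k/C_k}\frac{\operatorname{tr}R_{h_{\sigma(1)}}(z_{\sigma(1)})\cdots R_{h_{\sigma(k)}}(z_{\sigma(k)})}{\prod_{i\in\mathbb Z/k}(z_{\sigma(i)}-z_{\sigma(i+1)})}.\tag{1.3}$$

Suppose that $F$ carries commuting derivations $\partial_p$, linear in $p$. A *solution* $u$ in $F$ is a homomorphism $\mathcal A\to F$ that intertwines $D_p$ with $\partial_p$. A *tau-function* of $u$ is an element $\tau\in F^\times$ with $\partial_p\partial_{p'}\log\tau=\Omega_{p,p'}(u)$.

For $\Phi\in G_1(F)$, write
$$\frac{1-\Phi(z)^{-1}\Phi(w)}{z-w}=\sum_{i,j\ge0}\frac{K^{(i,j)}}{z^{i+1}w^{j+1}}.\tag{1.4}$$
For $\nu=\operatorname{diag}(\nu_1,\dots,\nu_d)\in Q^\vee$, let $\Delta_\nu(\Phi)=\det\big(K^{(i,j)}_{kl}\big)$. Here the rows are the pairs $(k,i)$ with $0\le i<\nu_k$, and the columns are the pairs $(l,j)$ with $0\le j<-\nu_l$, each in a fixed order.

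**Lemma 1.3.** *The element $\Delta_\nu(\Phi)$ is invertible if and only if there are $U\in G(F[z])$ and $\Phi'\in G_1(F)$ with*
$$U\Phi=\Phi'z^\nu.\tag{1.5}$$
*In that case $U,\Phi'$ are unique, and for given $\nu$ the value $\Delta_\nu(\Phi)$ depends only on $U$. The function $\Delta_\nu$ is not identically zero. For $\nu\in\Gamma$ it depends only on $\Phi L_1$, and so belongs to $\mathcal A$.*

We now define the lattice hierarchy, without reference to $\mathcal L$. Fix any $\mu\in\Gamma$ whose centralizer is $\mathfrak l$. Put
$$Z_\mu(F)=G(F[z])\cap G_1(F)\,z^\mu\,G_1(F).$$
This is a smooth affine variety of dimension $\sum_{\alpha(\mu)>0}\alpha(\mu)$, the sum being over roots. It is the open zastava space (see Appendix A). For $U=\Phi'z^\mu\Phi^{-1}\in Z_\mu(F)$, set $\delta(U)=\Delta_\mu(\Phi)$. A *chain* is an arbitrary sequence $U_n\in Z_\mu(F)$, $n\in\mathbb Z$.

**Lemma 1.4.** *For every chain there is a unique sequence of cosets $\Phi_nL_1\in G_1(F)/L_1(F)$ with*
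$$\Phi_{n+1}^{-1}U_n\Phi_n\in L_1z^\mu.$$
*Modulo $G_{k+1}$, the coset $\Phi_nL_1$ depends only on $U_{n-k},\dots,U_{n+k-1}$.*

We call $R_{p,n}=\Phi_np\Phi_n^{-1}$ the matrix resolvents of the chain. They satisfy $R_{p,n+1}U_n=U_nR_{p,n}$. The *Toda hierarchy of type $(\mathfrak g,\mu)$* is the system of local differential-difference equations
$$\partial_pU_n=(R_{p,n+1})_+U_n-U_n(R_{p,n})_+,\qquad p\in z\mathfrak c[z].\tag{1.6}$$
Define $\Omega_{p,p'}(n)$ by (1.2) with $R_{h,n}$ in place of $R_h$. By analogy with [DY], a *tau-function* of a solution of (1.6) is a sequence $\tau_n\in F^\times$ such that
$$\partial_p\partial_{p'}\log\tau_n=\Omega_{p,p'}(n),\quad \partial_p\log\frac{\tau_{n+1}}{\tau_n}=\langle R_{p,n},U_n^{-1}\partial_zU_n\rangle,\quad \frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=\frac{\delta(U_n)}{\delta(U_{n-1})}.\tag{1.7}$$

**Theorem 1.1.** *For every $F$, the map $(U_n)\mapsto\Phi_0L_1$ is a bijection from chains onto the homomorphisms $\mathcal A\to F$ that make all $\Delta_{n\mu}$ invertible. Thus*
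$$\mathbb C\Big[\prod_{n\in\mathbb Z}Z_\mu\Big]\cong\mathcal A\big[\Delta_{n\mu}^{-1}:n\in\mathbb Z\big].$$
*Under this bijection the solutions of (1.6) correspond exactly to the solutions $u$ of (1.1) for which all $\Delta_{n\mu}(u)$ are invertible.*

**Theorem 1.2.** (i) *Let $(U_n)$ and $u$ be corresponding solutions. The tau-functions of $(U_n)$ are exactly the sequences*
$$\tau_n=c_n\,\kappa^n\,\Delta_{n\mu}(u)\,\tau .$$
*Here $\tau$ is a tau-function of $u$, $\kappa\in F^\times$ is annihilated by all $\partial_p$, and the $c_n\in\mathbb C^\times$ are universal constants. Each $\tau_n$ is a tau-function of the NLS solution $\Phi_nL_1$.*

(ii) *Let $u$ be any NLS solution with tau-function $\tau$, and let $\nu\in\Gamma$ be such that $\Delta_\nu(u)$ is invertible. Then the coset $\Phi'L_1$ given by (1.5) is an NLS solution with tau-function $\Delta_\nu(u)\tau$.*

In particular, (1.2) and (1.3) compute all logarithmic derivatives of $\tau_n$ of order at least two.

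The invertibility condition has an intrinsic meaning when $F$ is a field. Call $\mathcal L$ *irreducible* if no proper parabolic subalgebra $\mathfrak p\subset\mathfrak g\otimes F(z)$ satisfies $[\mathcal L,\mathfrak p]\subset\mathfrak p$. For $sl_N$ this says that $\mathcal L$ preserves no nonzero proper subspace of $F(z)^N$. For $sp_{2N}$ it says that $\mathcal L$ preserves no nonzero isotropic subspace.

**Theorem 1.3.** *Let $u$ be an NLS solution in a field $F$.*

(i) *If $\Delta_\nu(u)=0$ for some $\nu\in\Gamma$, then there is $s\in\mathfrak g\otimes F[z]$, conjugate under $G(F[z])$ to a long root vector, with $\operatorname{tr}s(z)R_h(z)=0$ for all $h\in\mathfrak c$. In particular, no $\Delta_\nu(u)$ vanishes if the coordinates of $R_a$ in a basis of $\mathfrak g$ are linearly independent over $F(z)$.*

(ii) *Suppose that $\mathfrak g=sl_N$ and $a$ has a simple eigenvalue, or that $\mathfrak g=sp_{2N}$ and $a$ is regular. Then $\Delta_\nu(u)\neq0$ for all $\nu\in\Gamma$ if and only if $\mathcal L$ is irreducible.*

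(iii) *If $a$ is regular and $\mathfrak g$ is not of type $A$ or $C$, then irreducibility is necessary for the non-vanishing of all $\Delta_\nu(u)$, but is not sufficient.*

For $\mathfrak g=sl_2$, Theorems 1.1 and 1.2 give the Carlet–Dubrovin–Zhang theorem [CDZ] in the form of [FY, Theorem 1.2]; see Example 1. The converse in [FY, Theorem 1.3] assumes that a Cauchy problem in the lattice direction is uniquely solvable. On the integer lattice, Theorems 1.1 and 1.3 replace that assumption by a necessary and sufficient condition.

The correspondence has since been extended to the constrained KP hierarchy and the $(M,1)$ bigraded Toda hierarchy [FYZ, CLPS]. The matrix-resolvent method has been developed further in [YZ, Fu, AHY]. The correspondences of [FYZ, CLPS] concern type $A$ and use a formal continuous lattice variable. They are not special cases of ours, and we do not treat logarithmic flows.

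Several ingredients are classical. Transformations (1.5) and their effect on tau-functions go back, for $GL_N$, to Jimbo and Miwa [JM]. Lattices of tau-functions appear in [BtK, KvdL] for type $A$ and in [HM] for simply laced types. The set of sites at which a polynomial multi-component KP tau-function is nonzero is studied in [KvdL]. Svinolupov and Yamilov [SY] obtained Toda chains from the NLS systems of unital Jordan algebras, and Lax matrices attached to zastava spaces appear in [FPT]. To our knowledge, what is new here is the exact equivalence, for every $(\mathfrak g,a)$, with a lattice of unconstrained fields, together with Theorem 1.3.

The lemmas are proved in Section 2 and the theorems in Section 3. Section 4 gives the Hamiltonian structure of (1.6) and examples.

## 2. Proofs of Lemmas 1.1–1.4

Following the viewpoint of [FF], we realize $\mathcal A$ as the ring of functions on $G_1/L_1$.

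**Proof of Lemmas 1.1 and 1.2.** Let $\widehat{\mathcal A}$ be the coordinate ring of $G_1$, and $\Phi\in G_1(\widehat{\mathcal A})$ its universal element. Order by order, there is a unique factorization $\Phi=e^Ym$ with $Y=\sum_{i\ge1}Y_iz^{-i}$, where $Y_i$ is $\mathfrak m$-valued, and $m\in L_1$. The coordinates of the $Y_i$ freely generate the ring $\mathcal A'$ of right $L_1$-invariants.

Put $R_p=\Phi p\Phi^{-1}=e^Ype^{-Y}$, and define derivations of $\widehat{\mathcal A}$ by
$$D_p\Phi=-(R_p)_-\Phi=V_p\Phi-\Phi p.\tag{2.1}$$
They commute with right translations by $L_1$, so they preserve $\mathcal A'$. We have $D_pR_{p'}=[V_p,R_{p'}]=-[(R_p)_-,R_{p'}]$, and hence
$$([D_p,D_{p'}]\Phi)\Phi^{-1}=[R_p,R_{p'}]_-=0 .$$

Set $\partial=D_{az}$ and $u=V_{az}-za=[Y_1,a]$. Give the coefficient of $z^{-i}$ in $\Phi$ weight $i$. Then $\partial$ raises weights by one, and the linear part of $\partial Y_i$ is $[a,Y_{i+1}]$. Therefore
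$$\partial^iu=-(\operatorname{ad}a)^{i+1}Y_{i+1}+(\text{a polynomial in }Y_1,\dots,Y_i).$$
Since $\operatorname{ad}a$ is invertible on $\mathfrak m$, this identifies $\mathcal A'$ with $\mathcal A$.

Equation (2.1) says that $\Phi^{-1}(D_p-V_p)\Phi=D_p-p$. So the operators $D_p-V_p$ commute, which gives (1.1). It also gives
$$e^{-Y}(D_p-V_p)e^Y=D_p-p-k_p,\qquad k_p=(D_pm)m^{-1}\in z^{-1}\mathfrak l\otimes\mathcal A[[z^{-1}]].\tag{2.2}$$
The case $p=az$ proves existence in Lemma 1.1. Uniqueness holds because the $\mathfrak m$-component of the coefficient of $z^{-i}$ determines $[a,Y_{i+1}]$ from $u,Y_1,\dots,Y_i$.

The numerator in (1.2) vanishes at $z_1=z_2$. So does its $z_1$-derivative, which there equals $\operatorname{tr}([\Phi^{-1}\partial_z\Phi,h]h')=0$. Hence $\Omega_{p,p'}$ is well defined. Expanding (1.2) for $|z_1|>|z_2|$ gives $\Omega_{p,p'}=-\langle R_p,\partial_z(R_{p'})_-\rangle$. By (2.1), this means
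$$\Omega_{p,p'}=D_{p'}\eta_p,\qquad \eta_p:=\langle p,\Phi^{-1}\partial_z\Phi\rangle.\tag{2.3}$$

Finally, summing $D_{hz^j}R_{h'}=[V_{hz^j},R_{h'}]$ over $j$ gives
$$\sum_{j\ge1}w^{-j-1}D_{hz^j}R_{h'}(z)=\frac{[R_h(w),R_{h'}(z)]}{w-z}-\frac{[h,R_{h'}(z)]}{w}.$$
Apply this operator to the trace of a product of resolvents. The last term contributes nothing. The first inserts $R_h(w)$ between cyclically adjacent factors with arguments $z',z''$, with coefficient
$$\frac1{w-z''}-\frac1{w-z'}=\frac{z'-z''}{(z'-w)(w-z'')}.$$
Every cyclic order on $k+1$ letters arises exactly once by such an insertion. Thus (1.3) follows from (1.2) by induction. ∎

**Proof of Lemma 1.3.** Let $H=F((z^{-1}))^d=H_+\oplus H_-$, where $H_+=F[z]^d$ and $H_-=z^{-1}F[[z^{-1}]]^d$. Put $H'_\pm=z^{-\nu}H_\pm$ and
$$H_0=H_+\cap H'_+,\quad H_1=H_+\cap H'_-,\quad H_2=H_-\cap H'_+,\quad H_3=H_-\cap H'_- .$$
As in [SW], consider $W=\Phi^{-1}H_+$. It is the graph of the operator
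$$K:H_+\to H_-,\qquad Kv=-\Phi^{-1}(\Phi v)_-,$$
whose matrix is given by (1.4). Write $K_{ij}:H_j\to H_i$ for its blocks. Then $\Delta_\nu=\det B$ with $B=K_{21}$. The projection of $W$ to $H'_+=H_0\oplus H_2$ is $(v_0,v_1)\mapsto(v_0,K_{20}v_0+Bv_1)$. So $\Delta_\nu$ is invertible if and only if $H=z^\nu W\oplus H_-$.

If (1.5) holds, then $z^\nu W=\Phi'^{-1}H_+$ is complementary to $H_-$. Conversely, suppose that $z^\nu W$ is complementary to $H_-$. Let $\Phi'^{-1}=1+O(z^{-1})$ be the unique matrix of this form with columns in $z^\nu W$. As $z^\nu W$ is an $F[z]$-module, it equals $\Phi'^{-1}H_+$. Hence $U=\Phi'z^\nu\Phi^{-1}$ lies in $GL_d(F[z])$.

Let $f$ be a right $G$-invariant regular function on $GL_d$. Then $f(U)=f(\Phi')$ is both a polynomial and of the form $f(1)+O(z^{-1})$, so it equals $f(1)$. By (A1), $U$ and $\Phi'$ take values in $G$. They are unique since $G(F[z])\cap G_1(F)=\{1\}$.

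The block $B$ is the composite
$$(H_-+H'_-)/H_-\;\cong\;W\cap(H_-+H'_-)\longrightarrow(H_-+H'_-)/H'_- .$$
Let $g$ be a matrix such that both $g$ and $z^\nu gz^{-\nu}$ are $1+O(z^{-1})$. It preserves $H_-$ and $H'_-$, and acts on both quotients by unitriangular matrices. Therefore
$$\Delta_\nu(\Phi g)=\Delta_\nu(\Phi).\tag{2.4}$$
Two solutions $\Phi$ of (1.5) with the same $U$ differ by such a $g$. If $\nu\in\Gamma$, every $g\in L_1$ is of this kind. This proves both invariance statements.

Let $\Sigma$ be the set of $\nu\in Q^\vee$ with $\Delta_\nu\not\equiv0$. Inverting (1.5) shows that $\Sigma=-\Sigma$. For $\nu,\nu'\in\Sigma$, choose a point of $G_1(\mathbb C)$ at which $\Delta_{-\nu}\Delta_{\nu'}\ne0$. Composing the two factorizations at that point shows that $\nu+\nu'\in\Sigma$. Every coroot lies in $\Sigma$, by the identity
$$\begin{pmatrix}z&-1\\1&0\end{pmatrix}\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}=\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}$$
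in the corresponding $SL_2$. Hence $\Sigma=Q^\vee$. ∎

**Remark 2.1.** These proofs apply to any connected semisimple subgroup of $SL_d$ with a diagonal maximal torus. The factorization criterion then holds for all its cocharacters, and the non-vanishing holds on its coroot lattice.

**Proof of Lemma 1.4.** Let $\mathfrak n^\pm$ be the sum of the root spaces with $\pm\alpha(\mu)>0$, and let $N_k^\pm\subset G_k$ be the corresponding subgroups. The element $z^\mu$ commutes with $L_1$, and
$$G_k=N_k^-L_kN_k^+,\qquad z^\mu N_k^-z^{-\mu}\subset N^-_{k+1},\qquad z^{-\mu}N_k^+z^{\mu}\subset N^+_{k+1}.\tag{2.5}$$
Put $\mathcal C_k=G_kL_1z^\mu G_k$. The group $G_{k+1}$ is normal in $G_1$. So by (2.5), $\mathcal C_{k+1}$ is stable under left multiplication by $L_1$ and $N_k^+$, and under right multiplication by $L_1$ and $N_k^-$. It follows that
$$\mathcal C_k=N_k^-\,\mathcal C_{k+1}\,N_k^+.\tag{2.6}$$

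Suppose a sequence $U_n^{(k)}$ lies in $\mathcal C_k$. Choose $x_n\in N_k^-$ and $y_n\in N_k^+$, depending only on $U_n^{(k)}$, with $U_n^{(k)}\in x_n\mathcal C_{k+1}y_n$. Put $g_n^{(k)}=x_{n-1}y_n^{-1}$. Then
$$U_n^{(k+1)}:=(g^{(k)}_{n+1})^{-1}U_n^{(k)}g_n^{(k)}\in y_{n+1}\,\mathcal C_{k+1}\,y_nx_{n-1}y_n^{-1}=\mathcal C_{k+1},$$
because $y_nx_{n-1}y_n^{-1}\in x_{n-1}G_{k+1}$.

Start from $U_n^{(1)}=U_n$. The product $\Phi_n=g_n^{(1)}g_n^{(2)}\cdots$ converges, and $\Phi_{n+1}^{-1}U_n\Phi_n\in\bigcap_k\mathcal C_k=L_1z^\mu$. By induction, $g_n^{(k)}$ depends only on $U_{n-k},\dots,U_{n+k-1}$.

Suppose that $\Phi_ng_n$ is a second solution. Then $g_{n+1}\in L_1z^\mu g_nz^{-\mu}L_1$. Write $g_n=x_nm_ny_n\in N_1^-L_1N_1^+$. By uniqueness of the Gauss decomposition, $x_{n+1}$ is $L_1$-conjugate to $z^\mu x_nz^{-\mu}$, and $y_n$ is $L_1$-conjugate to $z^{-\mu}y_{n+1}z^\mu$. These relations hold for all $n\in\mathbb Z$, so (2.5) gives $x_n,y_n\in G_k$ for every $k$. Hence $g_n\in L_1$. ∎

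## 3. Proofs of Theorems 1.1–1.3

We first determine how the factorization (1.5) evolves. For $GL_N$, formula (3.2) below is the relation of [JM].

**Lemma 3.1.** *Let $\nu\in\Gamma$, and consider (1.5) for the universal $\Phi$ over $\widehat{\mathcal A}[\Delta_\nu^{-1}]$. Mark with a prime the objects built from $\Phi'$. Then*
$$D_p\Phi'=-(R'_p)_-\Phi',\qquad D_pU=V'_pU-UV_p,\tag{3.1}$$
$$D_p\log\Delta_\nu=\eta'_p-\eta_p=\langle R_p,U^{-1}\partial_zU\rangle,\tag{3.2}$$
$$D_pD_{p'}\log\Delta_\nu=\Omega'_{p,p'}-\Omega_{p,p'}.\tag{3.3}$$

**Proof.** We have $R'_p=UR_pU^{-1}$. Differentiating (1.5) gives
$$(D_p\Phi')\Phi'^{-1}+R'_p=(D_pU)U^{-1}+UV_pU^{-1}.$$
The right side is polynomial, and $(D_p\Phi')\Phi'^{-1}=O(z^{-1})$. This proves (3.1).

For (3.2) we use the notation of the proof of Lemma 1.3. By (2.1), the operator $D_p-p$ preserves $W$. In block form with respect to $H_+\oplus H_-$, this reads
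$$D_pK=p_{--}K-Kp_{++}-Kp_{+-}K .$$
Multiplication by $p$ preserves $H_0\oplus H_1$ and $H_0\oplus H_2$. Hence
$$D_pB=p_{22}B+p_{23}K_{31}-Bp_{11}-K_{20}p_{01}-K_{20}p_{02}B-K_{20}p_{03}K_{31}-Bp_{13}K_{31}.\tag{3.4}$$
Each block of $p$ occurring here has finitely many nonzero entries. The blocks $p_{11}$ and $p_{22}$ are nilpotent.

At $w=z$ the series (1.4) equals $\Phi^{-1}\partial_z\Phi$. Therefore
$$\eta_p=\operatorname{tr}(p_{+-}K)=\operatorname{tr}p_{02}K_{20}+\operatorname{tr}p_{03}K_{30}+\operatorname{tr}p_{13}K_{31}.$$
Since $\Phi'^{-1}H_+=z^\nu W$, the same formula applies to $\eta'_p$, with $W$ viewed as the graph of an operator $K':H'_+\to H'_-$:
$$\eta'_p=\operatorname{tr}p_{01}K'_{10}+\operatorname{tr}p_{03}K'_{30}+\operatorname{tr}p_{23}K'_{32}.$$
Solving $v_2=K_{20}v_0+Bv_1$ for $v_1$ gives
$$K'_{10}=-B^{-1}K_{20},\qquad K'_{30}=K_{30}-K_{31}B^{-1}K_{20},\qquad K'_{32}=K_{31}B^{-1}.$$
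Comparing with (3.4) term by term, we get $\operatorname{tr}B^{-1}D_pB=\eta'_p-\eta_p$.

The second equality in (3.2) follows by substituting $\Phi'=U\Phi z^{-\nu}$ into $\eta'_p$ and using $\langle p,\nu/z\rangle=0$. Finally, (3.3) follows from (2.3), (3.1) and (3.2). ∎

**Proof of Theorem 1.1.** Let $(U_n)$ be a chain, and fix any representative $\Phi_0$ of its coset. Adjusting the other representatives by elements of $L_1$, moving outwards from $n=0$, we can arrange that
$$U_n\Phi_n=\Phi_{n+1}z^\mu\qquad(n\in\mathbb Z).\tag{3.5}$$
Define $P_n\in G(F[z])$ by $P_0=1$ and $P_{n+1}=U_nP_n$. Then $P_n\Phi_0=\Phi_nz^{n\mu}$. By Lemma 1.3, every $\Delta_{n\mu}(\Phi_0)$ is invertible, and $\Phi_0$ determines all the $P_n$. So it determines the chain.

Conversely, suppose that all $\Delta_{n\mu}(\Phi_0)$ are invertible. Define $P_n,\Phi_n$ by the factorizations $P_n\Phi_0=\Phi_nz^{n\mu}$. Then
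$$U_n:=P_{n+1}P_n^{-1}=\Phi_{n+1}z^\mu\Phi_n^{-1}$$
lies in $Z_\mu(F)$. By uniqueness in Lemma 1.4, this chain is mapped to $\Phi_0L_1$. This proves the bijection, which is natural in $F$.

Let $\mathcal B=\mathcal A[\Delta_{n\mu}^{-1}:n\in\mathbb Z]$. By (3.1), the universal chain over $\mathcal B$ satisfies (1.6) with $\partial_p=D_p$. Hence a homomorphism $\varphi:\mathcal B\to F$ that intertwines $D_p$ and $\partial_p$ gives a solution of (1.6).

Conversely, suppose that the chain of $\varphi$ solves (1.6). The two homomorphisms
$$\varphi+\varepsilon\,\partial_p\varphi,\quad \varphi+\varepsilon\,\varphi D_p\;:\;\mathcal B\to F[\varepsilon]/(\varepsilon^2)$$
then define the same chain. By the bijection they are equal, so $\partial_p\varphi=\varphi D_p$. ∎

**Proof of Theorem 1.2.** Part (ii) follows by evaluating (3.1) and (3.3) on $u$.

For (i), define $\pi_n\in\mathcal B^\times$ by $\pi_0=1$ and $\pi_{n+1}=\delta(U_n)\pi_n$. Apply (3.2) to (3.5), and also to $P_n\Phi_0=\Phi_nz^{n\mu}$. This gives
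$$D_p\log\pi_n=\eta_p(\Phi_n)-\eta_p(\Phi_0)=D_p\log\Delta_{n\mu}.$$
The $\partial$-constants of the fraction field of $\mathcal A$ are the complex numbers. Hence $\pi_n=c_n\Delta_{n\mu}$ with $c_n\in\mathbb C^\times$.

By (3.2), the second equation of (1.7) says that $\tau_{n+1}/(\delta(U_n)\tau_n)$ is annihilated by all $\partial_p$. The third says that it does not depend on $n$. Together they are equivalent to $\tau_n=\kappa^n\pi_n\tau_0$ with $\kappa$ constant. For such a sequence, (3.3) shows that the first equation of (1.7) holds for all $n$ if and only if it holds for $n=0$. At site $n$, that equation is the definition of a tau-function of the NLS solution $\Phi_nL_1$. ∎

**Proof of Theorem 1.3.** Let $\Phi=e^Y$, evaluated on $u$.

(i) By the Birkhoff decomposition (A2), there are $U\in G(F[z])$ and $\lambda\in Q^\vee$ such that
$$\Psi:=z^\lambda U\Phi z^{-\nu}\in G(F[[z^{-1}]]).$$
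If $\lambda=0$, multiplication by $\Psi(\infty)^{-1}$ gives (1.5), contrary to $\Delta_\nu(u)=0$. So $\lambda\ne0$. No nonzero element of $Q^\vee$ is minuscule, so some long root $\beta$ satisfies $\beta(\lambda)\ge2$.

Let $p=hz^j$. The matrix $\widetilde V_p=UV_pU^{-1}+(\partial_pU)U^{-1}$ is polynomial in $z$. Since $z^\nu$ commutes with $p+k_p$, equation (2.2) gives
$$z^\lambda\widetilde V_pz^{-\lambda}=\Psi(p+k_p)\Psi^{-1}+(\partial_p\Psi)\Psi^{-1}=z^j\Psi h\Psi^{-1}+O(1).$$
Take the trace against a root vector $e_{-\beta}$, and put $f=\operatorname{tr}(e_{-\beta}\Psi h\Psi^{-1})\in F[[z^{-1}]]$. We obtain
$$z^jf+O(1)=z^{\beta(\lambda)}\operatorname{tr}(e_{-\beta}\widetilde V_p)\in z^2F[z].$$
So the coefficient of $z^1$ in $z^jf$ vanishes for every $j\ge1$, which means $f=0$. Since $f=z^{\beta(\lambda)}\operatorname{tr}(U^{-1}e_{-\beta}UR_h)$, we may take $s=U^{-1}e_{-\beta}U$.

(ii) By Lemma 1.3, the vanishing of $\Delta_\nu$ does not depend on the representation of $G$, so we use the defining one. Suppose that some $\Delta_\nu(u)$ vanishes, and take $s$ from (i).

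For $sl_N$ we have $s=xy^T$, where $x,y$ are nonzero polynomial vectors with $y^Tx=0$. Let $e_1$ be the eigenvector of $a$ with simple eigenvalue. Then $h_1=E_{11}-\frac1N\in\mathfrak c$, and
$$0=\operatorname{tr}sR_{h_1}=(y^T\Phi)_1(\Phi^{-1}x)_1 .$$
If the second factor vanishes, then $\{x'\in F(z)^N:(\Phi^{-1}x')_1=0\}$ is a nonzero proper subspace. It is preserved by $\mathcal L$, by (2.2). If the first factor vanishes, we argue in the dual space and take the annihilator.

For $sp_{2N}$, the element $s$ is a multiple of the symmetric square of a vector $x$. The relations $\operatorname{tr}sR_h=0$ say that $\xi=\Phi^{-1}x$ satisfies $\xi_i\xi_{-i}=0$ for all $i$, in a symplectic weight basis. So $\xi$ lies in a coordinate Lagrangian subspace. The vectors $x'\in F(z)^{2N}$ with $\Phi^{-1}x'$ in that subspace form a nonzero isotropic subspace preserved by $\mathcal L$. In both cases $\mathcal L$ is reducible.

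For the converse we need two observations.

(a) *Let $E$ be a finite-dimensional $\mathfrak g$-module. Every subspace $S\subset E\otimes F((z^{-1}))$ preserved by $\nabla=\partial-za-k_{az}$ is preserved by $a$.*

Indeed, $-z^{-1}\nabla=a+M$, where $M$ commutes with $a$ and lowers the degree in $z$. Fix an eigenvalue of $a$. Take $f_i\in\mathbb C[t]$ equal to $1$ to order $i$ at that eigenvalue, and to $0$ to order $i$ at the others. The operators $f_i(a+M)$ preserve $S$ and converge to the corresponding spectral projector of $a$. Since $S$ is closed, (a) follows.

(b) *Let $X\subset F(z)^d$ be a subspace, and let $S$ be the $F((z^{-1}))$-span of $\Phi^{-1}X$. Suppose that $\mathfrak c$ preserves $S$ and that $h\mapsto\operatorname{tr}(h|_S)$ is nonzero on $\mathfrak c$. Then there is $\nu\in\Gamma$ with $\Delta_{n\nu}(u)=0$ for all large $n$.*

Indeed, $\Gamma$ spans $\mathfrak c$, so we can choose $\nu\in\Gamma$ for which the integer $\operatorname{tr}(\nu|_S)$ is negative. The space $W\cap S=\Phi^{-1}(X\cap H_+)$ is the $F[z]$-span of a basis of $S$. Hence the map
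$$S\cap z^{-n\nu}H_-=z^{-n\nu}(S\cap H_-)\longrightarrow S/(W\cap S)$$
has finite-dimensional kernel and cokernel. Its index is a constant minus $n\operatorname{tr}(\nu|_S)$. For large $n$ the kernel is therefore nonzero. Thus $z^{n\nu}W\cap H_-\ne0$, and $\Delta_{n\nu}(u)=0$.

Now let $\mathfrak g=sl_N$, and let $X$ be a nonzero proper subspace preserved by $\mathcal L$. By (a), $S$ is preserved by $a$. So it is preserved by $\mathfrak c$, which consists of polynomials in $a$. The trace of $h_1$ on $S$ is $1-\dim X/N$ or $-\dim X/N$, and neither is zero. So (b) applies.

Next let $a$ be regular, with $\mathfrak g$ arbitrary, and let $\mathfrak p$ be a proper parabolic subalgebra preserved by $\mathcal L$. By (a), the parabolic subalgebra spanned by $\Phi^{-1}\mathfrak p\Phi$ is normalized by $a$. So it contains $a$, and therefore $\mathfrak h$. It is thus the sum of the non-negative eigenspaces of $\operatorname{ad}\gamma$ for some $0\ne\gamma\in Q^\vee$.

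Take for $X$ the common kernel of the nilradical of $\mathfrak p$. Then $S$ is spanned by the top $\gamma$-eigenspaces of the irreducible summands of $\mathbb C^d$. It is preserved by $\mathfrak c=\mathfrak h$, and $\operatorname{tr}(\gamma|_S)>0$. So (b) applies again. This completes (ii) and proves the necessity in (iii).

(iii) Write the coroot of the highest root as $\theta^\vee=\sum n_i\alpha_i^\vee$. Outside types $A$ and $C$, some $n_i>1$. Let $G'\subset G$ be the Borel–de Siebenthal subgroup with simple roots $-\theta$ and $\alpha_j$, $j\ne i$. It is semisimple, its Lie algebra contains $\mathfrak h$, and its coroot lattice $Q'$ has index $n_i$ in $Q^\vee$.

Let $F$ be the fraction field of the ring $\mathcal A$ for $G'$, and $u$ the tautological solution. It also solves the hierarchy for $G$. By Remark 2.1, $\Delta_\nu(u)\ne0$ for all $\nu\in Q'$. This excludes the conclusion of (b), so $\mathcal L$ is irreducible.

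Suppose that $\Delta_\nu(u)\ne0$. By Remark 2.1, $z^\nu=\Phi'^{-1}U\Phi$ with all factors in $G'$. Over $\overline F$, each factor lifts to the simply connected cover of $G'$. For $\Phi$ and $\Phi'$ the lift is given by the exponential map. For $U$ it exists because the affine line has no nontrivial finite étale covers. So $z^\nu$ lifts, and $\nu\in Q'$. Hence $\Delta_\nu(u)=0$ for every $\nu\in Q^\vee\setminus Q'$. ∎

**Remark 3.1.** For a solution in $\mathbb C[[\mathbf t]]$, it suffices to check the linear independence in Theorem 1.3(i) at $\mathbf t=0$. Indeed, a relation of bounded degree in $z$ exists if and only if certain minors vanish, and their vanishing persists at $\mathbf t=0$.

## 4. Hamiltonian structure and examples

Put $\mathfrak g_+=\mathfrak g[z]$ and $\mathfrak g_-=z^{-1}\mathfrak g[[z^{-1}]]$. Each of these subalgebras is its own orthogonal complement for $\langle\,,\rangle$. A tangent vector to $Z_\mu$ at $U$ has the form $XU$, where
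$$X=\xi'-U\xi U^{-1}\in\mathfrak g_+,\qquad \xi,\xi'\in\mathfrak g_- .$$
Define $\omega(X_1,X_2)=-\langle\xi'_1,X_2\rangle$. This is the standard two-form attached to a Manin triple (cf. [AM]).

**Proposition 4.1.** *The form $\omega$ is symplectic. For $p=hz^j$, the flow (1.6) is Hamiltonian with respect to $\sum_n\omega(U_n)$. More precisely, modulo total differences in $n$,*
$$\iota_{D_p}\omega(U_n)\equiv-d\Big(\frac1{j+1}\,D_{hz^{j+1}}\log\delta(U_n)\Big).$$
*Thus the Hamiltonian densities are $\frac1{j+1}\partial_{hz^{j+1}}\log(\tau_{n+1}/\tau_n)$.*

**Proof.** By isotropy, $\omega(X_1,X_2)=\langle\xi_1',U\xi_2U^{-1}\rangle$. The identity $\langle X_1,X_2\rangle=0$ shows that this is skew-symmetric. It follows that it depends only on $X_1$ and $X_2$.

If $X_1$ is in the kernel of $\omega$, then $\xi_1'$ is orthogonal to $\mathfrak g_+\cap(\mathfrak g_-+U\mathfrak g_-U^{-1})$. So $\xi'_1\in\mathfrak g_++(\mathfrak g_-\cap U\mathfrak g_-U^{-1})$, and hence $\xi'_1\in U\mathfrak g_-U^{-1}$. Then $X_1\in\mathfrak g_+\cap U\mathfrak g_-U^{-1}=0$.

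For $U=\Phi'z^\mu\Phi^{-1}$, put $\alpha=\Phi'^{-1}d\Phi'$ and $\beta=z^\mu\Phi^{-1}d\Phi\,z^{-\mu}$. Then $\omega=\frac12\langle\alpha\wedge\beta\rangle$ and $\alpha-\beta=\Phi'^{-1}dU\,U^{-1}\Phi'$. The forms $\alpha$, $\beta$ and $\alpha-\beta$ take values in isotropic subalgebras. So the Maurer–Cartan equations give
$$12\,d\omega=\langle(\alpha-\beta)\wedge[\alpha-\beta,\alpha-\beta]\rangle=0.$$

Choose representatives as in (3.5). The flow $D_p$ has $\xi'=-(R_{p,n+1})_-$. With $\Lambda$ denoting the shift in $n$, we get
$$\iota_{D_p}\omega(U_n)=\langle R_{p,n+1},dU_n\,U_n^{-1}\rangle=(\Lambda-1)\langle p,\Phi_n^{-1}d\Phi_n\rangle .$$
Write $\Phi_n=e^{Y(n)}m_n$ with $m_n\in L_1$, and put $\chi_n=\langle p,\log m_n\rangle$. The element $h$ is orthogonal to $[\mathfrak l,\mathfrak l]$. So, up to terms depending only on $Y(n)$, we have
$$\langle p,\Phi_n^{-1}d\Phi_n\rangle=d\chi_n,\qquad \eta_{hz^{j+1}}(\Phi_n)=-(j+1)\chi_n .$$
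The omitted terms are local by Lemma 1.4, so the claim follows from (3.2). ∎

**Example 1.** Let $G=SL_2$, $\mu=2a=\operatorname{diag}(1,-1)$ and $u=qE_{12}-rE_{21}$. With $z=2\xi$, the operator $\mathcal L$ is that of [FY] at $\epsilon=1$. The resolvent of [FY] is $1+2R_a$, and $\Omega^{\rm NLS}_{i,j}=\Omega_{az^{i+1},az^{j+1}}$. We find $\Delta_\mu=q$, $\Delta_{-\mu}=r$, and
$$U_n=\begin{pmatrix}z-v_n&q_n\\-q_n^{-1}&0\end{pmatrix},\qquad \delta(U_n)=q_n,\qquad r_n=q_{n-1}^{-1}.\tag{4.1}$$

Put $T_n=\operatorname{diag}(1,-r_n)$ and $w_n=q_nr_n$. Then $T_{n+1}^{-1}U_nT_n$ is the Toda Lax matrix in (A4). By uniqueness, $T_n^{-1}(R_{a,n}+\frac12)T_n$ is its basic resolvent. Equations (1.6) and (1.7) become the Toda lattice hierarchy and the definition of its tau-function in [DY].

Thus, for a Toda tau-function, $q=\tau_{n+1}/\tau_n$ and $r=\tau_{n-1}/\tau_n$ solve the NLS hierarchy with tau-function $\tau_n$. Conversely, an NLS solution in a field comes from a doubly infinite chain if and only if $\mathcal L$ is irreducible, and the chain is then unique.

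In [FY, Theorem 1.3] the sites are interpolated by a formal variable $x=n\epsilon$. We do not address the existence of this interpolation. Its uniqueness is automatic for irreducible $\mathcal L$. Indeed, all $w_n$ are then nonzero, so the first Toda equation fixes the values at $x=n\epsilon$, and these values determine a power series in $x$ and $\epsilon$.

**Example 2.** Let $G=SL_{k+m}$, $a=\frac1{k+m}\operatorname{diag}(m\,1_k,-k\,1_m)$ and $u=\begin{pmatrix}0&q\\-r&0\end{pmatrix}$, with $q$ of size $k\times m$. Put $(k',m')=(k,m)/\gcd(k,m)$. The lattice $\Gamma$ is generated by $\mu=\operatorname{diag}(m'1_k,-k'1_m)$. The chain has $km(k'+m')$ fields at each site.

Multiply $\Phi^{-1}$ on the left by a block diagonal matrix so that it takes the form $\begin{pmatrix}1&y\\ *&1\end{pmatrix}$, with $y=\sum_{i\ge0}y_iz^{-i-1}$. By (2.4), this does not change $\Delta_{n\mu}$. Equation (2.2) gives $zy=q+\partial y+yry$, that is,
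$$y_0=q,\qquad y_{i+1}=\partial y_i+\sum_{j+l=i-1}y_j\,r\,y_l .$$
For $\nu=n\mu$ with $n>0$, the space $W\cap(H_-+H_-')$ is parametrized by polynomial vectors $g$ of degree less than $nk'$. The element attached to $g$ has upper block $(yg)_-$, and its lower block is $g$ plus terms of lower degree. Hence
$$\Delta_{n\mu}=\pm\det(y_{i+j})_{0\le i<nm',\ 0\le j<nk'} .$$

For $k=m=1$ this is the Hankel formula of [KMNOY]. For $k=m$, the Lax matrix is (4.1) with matrix entries, $\delta(U_n)=\det q_n$, and the first flow is the non-abelian Toda lattice
$$\partial\big((\partial q_n)q_n^{-1}\big)=q_{n+1}q_n^{-1}-q_nq_{n-1}^{-1}.$$
For $k=1$, the vector NLS hierarchy is equivalent to a lattice with $m(m+1)$ fields. Here $\Delta_\mu$ is, up to sign, the Wronskian of the components of $q$.

Now take $r=0$, $\tau=1$ and $q=\int e^{\sum_jt_js^j}d\rho(s)$, for a matrix-valued measure $\rho$ with finite moments. Then $\Delta_{n\mu}$ is a block Hankel determinant of moments. For $k=m=1$ it is, up to normalization, the hermitian matrix integral considered in [FY]. Whenever it is nonzero, Theorem 1.2(ii) and formulas (1.2), (1.3) give its correlators.

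**Example 3.** Let $G=SL_3$, let $a$ be regular, and take $\mu=\operatorname{diag}(1,0,-1)$. Expanding $U_n$ and $U_n^{-1}$ by means of (3.5), we find
$$U_n=\begin{pmatrix}z-v_n&b_n&q_n\\c_n&1&0\\-q_n^{-1}&0&0\end{pmatrix},\qquad Y_1(n)=\begin{pmatrix}0&-b_n&-q_n\\c_{n-1}&0&c_nq_n\\-q_{n-1}^{-1}&b_{n-1}q_{n-1}^{-1}&0\end{pmatrix}.$$
Here $v_n,b_n,c_n,q_n$ are the lattice fields, $u=[Y_1(n),a]$ and $\delta(U_n)=q_n$. For $p=z(E_{11}-\frac13)$, equation (1.6) reads
$$\partial_pq_n=v_nq_n,\qquad \partial_pb_n=b_{n+1}+v_nb_n,\qquad \partial_pc_n=-c_{n-1}-v_nc_n,$$
$$\partial_pv_n=(\Lambda-1)\Big(\frac{q_n}{q_{n-1}}-b_nc_{n-1}\Big).$$
So the three-wave hierarchy, which has six fields, is equivalent to a lattice hierarchy with four.

## A. Review of the results used

**(A1)** If $G\subset GL_d$ is reductive, then $GL_d/G$ is affine [Ri]. Consequently $G$ is cut out, as a scheme, by the equations $f=f(1)$, where $f$ runs over the right $G$-invariant regular functions on $GL_d$.

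**(A2)** For a split simply connected simple group $G$ and any field $F$, one has the Birkhoff decomposition (see e.g. [Fa])
$$G\big(F((z^{-1}))\big)=\bigcup_{\lambda\in Q^\vee}G(F[z])\,z^\lambda\,G(F[[z^{-1}]]).$$

**(A3)** Iterating (2.6) gives $G_1z^\mu G_1=N_1^-L_1z^\mu N_1^+$. Hence, for a Borel subgroup that makes $\mu$ antidominant, $Z_\mu$ is the generalized slice $\overline{\mathcal W}{}^{\,0}_\mu$ of [BFN, §2]. That slice is isomorphic to the open zastava space, a space of based maps of fixed degree from $\mathbb P^1$ to the flag variety. It is smooth and affine, of dimension $\sum_{\alpha(\mu)>0}\alpha(\mu)$. The proofs in Sections 2 and 3 do not use this description.

**(A4)** The Toda lattice hierarchy has the Lax matrix
$$\mathsf U_n=\begin{pmatrix}z-v_n&-w_n\\1&0\end{pmatrix}.$$
By [DY], there is a unique series $\mathsf R_n=E_{11}+O(z^{-1})$ with $\mathsf R_{n+1}\mathsf U_n=\mathsf U_n\mathsf R_n$, trace $1$ and determinant $0$. Let $\gamma_{j,n}$ be the coefficient of $z^{-j-1}$ in $(\mathsf R_n)_{21}$. For $j\ge1$, the flows are
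$$\partial_{t_{j-1}}\mathsf U_n=\mathsf V_{j,n+1}\mathsf U_n-\mathsf U_n\mathsf V_{j,n},\qquad \mathsf V_{j,n}=(z^j\mathsf R_n)_++\gamma_{j,n}E_{22}.$$
The tau-function satisfies $\partial_{t_{j-1}}\log(\tau_{n+1}/\tau_n)=\gamma_{j,n+1}$ and $\tau_{n+1}\tau_{n-1}=w_n\tau_n^2$. Its second logarithmic derivatives are generated by $(\operatorname{tr}\mathsf R_n(z_1)\mathsf R_n(z_2)-1)/(z_1-z_2)^2$.
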